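# Projective curves and varieties up to homeomorphism of the ambient space

Claude

*Autonomous unpublished manuscript*

## Introduction

A curve in $\mathbf P^N$ is given by an abstract curve, an invertible sheaf and a linear system. The cohomology of its ideal depends on all three. The families constructed in [HMDP] show how widely this cohomology can vary for space curves. We prove here that in characteristic $p$, for $N\ge 4$, the choice of linear system can be undone by a homeomorphism of the ambient space. The same holds for varieties of every dimension $d$ when $N\geq 2d+2$, and this bound is the best possible.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R^\infty=\bigcup_q R^{1/q}$ be the perfect closure of $R=k[X_0,\dots,X_N]$. By a *homeomorphism* of $\mathbf P^N$ we mean a graded $k$-automorphism of $R^\infty$. Up to a power of Frobenius, this is the same thing as a bijective morphism $\mathbf P^N\to\mathbf P^N$ (cf. 1.5). Two closed subsets are *equivalent* if a homeomorphism carries one to the other. We write $B_X$ for the homogeneous coordinate ring of a closed subset $X$.

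**Theorem 2.2.** *Let $X,Y\subset\mathbf P^N$ be closed subsets of dimension $d$, with $N\ge 2d+2$. Every graded $k$-isomorphism $B_Y^\infty\to B_X^\infty$ is induced by a homeomorphism of $\mathbf P^N$. In particular, $X$ and $Y$ are equivalent whenever $(X,\mathcal O_X(1))\simeq(Y,\mathcal O_Y(1))$.*

No smoothness or irreducibility is assumed. For smooth curves the classification is explicit.

**Corollary 2.3.** *Two smooth connected curves in $\mathbf P^N$, $N\ge4$, are equivalent if and only if there are a bijective morphism $u$ from one of them to the other and a power $q$ of $p$ such that $u^*\mathcal O(q)\simeq\mathcal O(q)$.*

The main application concerns the arithmetical rank, that is, the least number of hypersurfaces which cut out a given set. In 2.6 we attach to a polarized variety $(X,L)$ an integer $\delta(X,L)\ge0$, which does not depend on any embedding.

**Theorem 2.7.** *Let $(X,L)$ be a polarized variety of dimension $d$. There is an integer $N_0$ such that, for every $N\ge N_0$, every power $q$ of $p$ and every injective morphism $f:X\to\mathbf P^N$ with $f^*\mathcal O(1)\simeq L^q$, the arithmetical rank of $f(X)$ is $N-d+\delta(X,L)$.*

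**Corollary 2.8.** *Let $X\subset\mathbf P^m$ be a set-theoretic complete intersection of dimension $d\ge2$. Let $f:X\to\mathbf P^N$ be an injective morphism with $f^*\mathcal O(1)\simeq\mathcal O_X(n)$ and $N\ge\max(m,2d+2)$. Then $f(X)$ is a set-theoretic complete intersection if and only if $n$ is a power of $p$.*

Space curves lie just outside the range of Theorem 2.2, and they behave differently.

**Theorem 3.4.** *For every $d\geq1$, Theorem 2.2 fails when $N=2d+1$. Moreover, there are infinitely many pairwise inequivalent connected nodal curves of degree $7$ and genus $0$ in $\mathbf P^3$ which all become equivalent in $\mathbf P^4$.*

Theorem 2.2 is a projective analogue of the extension theorem of Kaliman, Nori and Srinivas for subvarieties of affine space [Ka], [S]. The method of exchanging coordinates one at a time is theirs. It cannot be applied directly in projective space, where all automorphisms are linear, and Frobenius supplies the missing transformations.

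The use of Frobenius to descend sections along an injective projection comes from Cowsik–Nori, Ferrand and Hartshorne [CN], [F], [H]. Gattazzo [G] treated quadratic Veronese varieties and their generic projections in characteristic $2$, and Barile [B] treated Veronese varieties of prime power degree. Corollary 2.8 allows arbitrary complete intersections and arbitrary linear systems. The invariant used for Theorem 3.4 is the classical linking pairing of cycles, which we treat by means of resultants.

The results fall short of a classification in $\mathbf P^3$. In particular, we do not know whether two smooth connected space curves with isomorphic polarizations are always equivalent. Nothing is claimed in characteristic zero.

## 0. General notation

The letter $q$ always denotes a power of $p$, possibly $1$. A *variety* is a non-empty reduced projective $k$-scheme, and it may be reducible. The words injective and bijective refer to $k$-points.

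If $B$ is a reduced graded $k$-algebra, its perfect closure $B^\infty=\bigcup_qB^{1/q}$ is graded by $\mathbf Z[1/p]$. Since $k$ is perfect, the elements of $B^\infty$ are functions on the $k$-points of $\operatorname{Spec}B$. Every homomorphism from $B$ to a perfect ring extends uniquely to $B^\infty$.

A *polarized variety* is a variety $X$ with an ample invertible sheaf $L$. We put
$$B(X,L)=k\oplus\bigoplus_{n>0}H^0(X,L^n).$$
The rings $B(X,L)$ and $B(X,L^q)$ have the same perfect closure, with degrees differing by the factor $q$.

Let $\mathrm{Fr}_q:\mathbf P^N\to\mathbf P^N$ be the morphism which raises each coordinate to the power $q$. We write $\operatorname{ara}Z$ for the arithmetical rank of a closed subset $Z$. It does not change if we allow equations in $R^\infty$, because each of them has a power in $R$. It is therefore invariant under homeomorphisms. We also have $\operatorname{ara}\mathrm{Fr}_q(Z)=\operatorname{ara}Z$, since these two sets are conjugate under an automorphism of $k$.

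## 1. Separating families

Throughout this section $(X,L)$ is a polarized variety of dimension $d$, and $B=B(X,L)$.

### *a) Definition*

**Definition 1.1.** Let $s=(s_0,\dots,s_m)$ be a family of elements of degree $1$ in $B^\infty$. Choose $q$ such that all the $s_i^q$ lie in $H^0(X,L^q)$. The family is *separating* if these sections have no common zero and define an injective morphism $f:X\to\mathbf P^m$. Its *image* is then the closed set
$$Z(s)=\mathrm{Fr}_q^{-1}(f(X)).$$

Neither notion depends on $q$. We denote by
$$\pi_s:k[X_0,\dots,X_m]^\infty\longrightarrow B^\infty$$
the homomorphism which sends $X_i$ to $s_i$. If $s$ is separating, the cone over $Z(s)$ consists of the points $(s_0(\xi),\dots,s_m(\xi))$, where $\xi$ is a $k$-point of $\operatorname{Spec}B$. Thus $\operatorname{Ker}\pi_s$ is the radical ideal of $Z(s)$.

### *b) Separating families generate*

The following lemma is standard. We include the proof.

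**Lemma 1.2.** *Let $A\to A'$ be a finite homomorphism of finitely generated $k$-algebras which induces an injection on $k$-points. There is a $q$ such that the $q$-th power of every element of $A'$ lies in the image of $A$.*

**Proof.** We argue by induction on $\dim A'$, the case $A'=0$ being trivial. A power of Frobenius kills the nilradical, so we may assume that $A'$ is reduced. We may also replace $A$ by its image. The morphism $\operatorname{Spec}A'\to\operatorname{Spec}A$ is then finite and bijective. It matches the irreducible components, and the extensions of their function fields have separable degree $1$.

For some $q$, therefore, the ring $A''=A[(A')^q]$ lies in the total ring of fractions of $A$. Choose a non-zero-divisor $c\in A$ with $cA''\subset A$. The induction hypothesis applies to $A\to A''/cA''$. It gives a $q'$ such that
$$(A'')^{q'}\subset A+cA''=A.$$
The exponent $qq'$ has the required property. ∎

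**Proposition 1.3.** *A family $s$ of elements of degree $1$ is separating if and only if $\pi_s$ is surjective.*

**Proof.** Replacing $L$ by $L^q$ and $s_i$ by $s_i^q$, we may assume that the $s_i$ are sections of $L$.

Suppose that $s$ is separating. Let $Y$ be the reduced image of $f:X\to\mathbf P^m$. The morphism $f$ is proper and quasi-finite, hence finite. Apply 1.2 on a finite affine covering of $Y$. For all large $q$ we obtain
$$(f_*\mathcal O_X)^q\subset\mathcal O_Y.$$
Let $b\in H^0(X,L^n)$ with $n>0$. Since $L=f^*\mathcal O_Y(1)$, the section $b^q$ belongs to $H^0(Y,\mathcal O_Y(nq))$. By Serre's vanishing theorem, for $q$ large it is the restriction of a form $G$ of degree $nq$. Then $b=\pi_s(G^{1/q})$. The image of $\pi_s$ is a perfect ring containing $B$, so it is $B^\infty$.

Conversely, suppose that $\pi_s$ is surjective. Choose $n$ such that $L^n$ is very ample, and a basis $(b_j)$ of $H^0(X,L^n)$. For large $q$, each $b_j^q$ is a form of degree $nq$ in the $s_i$. The $b_j^q$ have no common zero and define an injective morphism, so the same is true of the $s_i$. ∎

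**Corollary 1.4.** *For every closed subset $X\subset\mathbf P^N$ we have $B_X^\infty=B(X,\mathcal O_X(1))^\infty$.*

**Proof.** Apply 1.3 to the family of coordinates. ∎

**Remark 1.5.** Take $(X,L)=(\mathbf P^N,\mathcal O(1))$. A homeomorphism has the form $X_i\mapsto F_i^{1/q}$, where the $F_i$ are forms of degree $q$. By 1.3 these forms define an injective, hence bijective, endomorphism of $\mathbf P^N$.

Conversely, suppose that forms $F_0,\dots,F_N$ of degree $n$ define a bijective endomorphism. It is purely inseparable of degree $n^N$, so $n$ is a power $q$ of $p$. The homomorphism $X_i\mapsto F_i^{1/q}$ is surjective by 1.3. It is injective because the $F_i$ are algebraically independent.

### *c) General position*

**Proposition 1.6.** *Let $s$ and $s'$ be separating families of sections of $L$, and let $a,b\geq0$ satisfy $a+b\ge2d+2$. Then $a$ general linear combinations of the $s_i$, together with $b$ general linear combinations of the $s'_i$, form a separating family.*

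*If $X$ is smooth and both $s$ and $s'$ define closed immersions, then so does this new family.*

**Proof.** Put $m=a+b$, and let $M$ be the affine space of coefficients of the $m$ linear combinations.

For a fixed point $x$, the vanishing of all $m$ sections at $x$ has codimension $m$ in $M$. Since $m>d$, a general family has no common zero.

Now fix two distinct points $x,y$. Evaluation in $L(x)\oplus L(y)$ is surjective on the span of $s$, and also on the span of $s'$. Hence evaluation of the $m$ sections defines a surjective linear map from $M$ to the space of $2\times m$ matrices. The matrices of rank at most $1$ have codimension $m-1\ge2d+1$. The pairs $(x,y)$ vary in a scheme of dimension at most $2d$. So the families which fail to separate some pair lie in a proper closed subset of $M$.

Under the last hypothesis, both spans surject onto $L\otimes\mathcal O_{X,x}/\mathfrak m_x^2$, which has dimension at most $d+1$. The $m$ sections fail to span this space in codimension at least $m-d>d$. A general family therefore also separates tangent vectors. ∎

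## 2. Classification

### *a) The main theorem*

A homeomorphism is called *elementary* if it has the form
$$X_i\longmapsto X_i+\Phi(X_0,\dots,\widehat{X_i},\dots,X_N),\qquad X_j\longmapsto X_j\quad(j\ne i),$$
where $\Phi$ has degree $1$ in the perfect closure of the polynomial ring in the other variables. Its inverse is obtained by changing the sign of $\Phi$. A product of linear and elementary homeomorphisms is called *tame*.

**Proposition 2.1.** *Let $(X,L)$ be a polarized variety of dimension $d$, and let $N\ge2d+2$. If $s$ and $s'$ are separating families with $N+1$ elements each, there is a tame homeomorphism $\theta$ such that $\pi_{s'}=\pi_s\circ\theta$. In particular, $Z(s)$ and $Z(s')$ are equivalent.*

**Proof.** Choose $q$ such that all the $s_i^q$ and $(s'_i)^q$ are sections of $L^q$. Raising the entries to the power $q$ is a bijection of $\mathrm{GL}_{N+1}(k)$. Thus every invertible linear change of the $s_i^q$ comes from one of the $s_i$, and likewise for $s'$.

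Apply 1.6 to $L^q$, for each pair $(a,b)=(N-i,i)$ with $0\leq i\leq N$. After invertible linear changes of $s$ and $s'$, we may assume that all the families
$$t^{(i)}=(s'_0,\dots,s'_{i-1},s_{i+1},\dots,s_N),\qquad 0\le i\le N,$$
are separating. By 1.3 there are elements $\Phi_i$, which we may take homogeneous of degree $1$, such that
$$s'_i-s_i=\Phi_i(t^{(i)}).$$
Let $\theta_i$ be the elementary homeomorphism which adds $\Phi_i$ to $X_i$. Put
$$\sigma^{(i)}=(s'_0,\dots,s'_{i-1},s_i,\dots,s_N),\qquad 0\le i\le N+1.$$
Then $\pi_{\sigma^{(i+1)}}=\pi_{\sigma^{(i)}}\circ\theta_i$. Since $\sigma^{(0)}=s$ and $\sigma^{(N+1)}=s'$, we may take $\theta=\theta_0\circ\cdots\circ\theta_N$. ∎

**Theorem 2.2.** *Let $X,Y\subset\mathbf P^N$ be closed subsets of dimension $d$, with $N\ge 2d+2$. Every graded $k$-isomorphism $B_Y^\infty\to B_X^\infty$ is induced by a homeomorphism of $\mathbf P^N$. In particular, $X$ and $Y$ are equivalent whenever $(X,\mathcal O_X(1))\simeq(Y,\mathcal O_Y(1))$.*

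**Proof.** By 1.4 we have $B_X^\infty=B(X,\mathcal O_X(1))^\infty$. Let $s$ be the family of coordinates of $X$. Let $s'$ be the image of the family of coordinates of $Y$ under the given isomorphism. Both $\pi_s$ and $\pi_{s'}$ are surjective, so both families are separating by 1.3. The homeomorphism given by 2.1 induces the isomorphism. The last assertion follows from 1.4. ∎

### *b) The case of curves*

**Corollary 2.3.** *Two smooth connected curves in $\mathbf P^N$, $N\ge4$, are equivalent if and only if there are a bijective morphism $u$ from one of them to the other and a power $q$ of $p$ such that $u^*\mathcal O(q)\simeq\mathcal O(q)$.*

**Proof.** Suppose that $u:C\to C'$ and $q$ are given. Regard the $u^*(X_i^q)$ as sections of $\mathcal O_C(q)$. Their $q$-th roots form a separating family for $(C,\mathcal O_C(1))$ with image $C'$, and 2.1 applies.

Conversely, an equivalence identifies $B_C^\infty$ with $B_{C'}^\infty$. Taking quotients of homogeneous elements of equal degree, we identify the perfect closures of the function fields $K$ and $K'$. For large $q_0$, the field $K^{1/q_0}$ is then a finite purely inseparable extension of $K'$. A purely inseparable morphism of smooth curves is a power of Frobenius ([AG], IV 2.5), so $K'=K^{p^e}$ for some $e\in\mathbf Z$. Exchanging the curves if necessary, we may assume $e\ge0$. The inclusion $K'\subset K$ defines a bijective morphism $u:C\to C'$.

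By 1.3 the coordinates $s'_i$ of $C'$ form a separating family for $(C,\mathcal O_C(1))$. For large $q$ the sections $(s'_i)^q$ therefore generate $\mathcal O_C(q)$. The morphism they define is $\mathrm{Fr}_q\circ u$, as one sees at the generic point. Hence $u^*\mathcal O_{C'}(q)\simeq\mathcal O_C(q)$. ∎

**Corollary 2.4.** *Two smooth rational curves of degrees $a$ and $b$ in $\mathbf P^N$, $N\ge4$, are equivalent if and only if $a/b\in p^{\mathbf Z}$. In particular, such a curve is equivalent to a line if and only if its degree is a power of $p$.*

### *c) Families*

Let $A$ be a reduced noetherian local $k$-algebra with residue field $k$. We define tame homeomorphisms of $\mathbf P^N_A$ as above, using the ring $A[X_0,\dots,X_N]^\infty$.

**Proposition 2.5.** *Let $\mathcal X$ be smooth and projective over $A$, of relative dimension $d$, and let $N\ge2d+2$. Let $f,g:\mathcal X\to\mathbf P^N_A$ be closed immersions with $f^*\mathcal O(1)\simeq g^*\mathcal O(1)$. Then a tame homeomorphism of $\mathbf P^N_A$ transforms the coordinates of $f$ into those of $g$.*

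**Proof.** Let $s$ and $s'$ be the two families of coordinates, regarded as sections of the same invertible sheaf. By 1.6, after linear changes with coefficients in $k$, each family $t^{(i)}$ in the proof of 2.1 defines a closed immersion of the special fibre. By properness and Nakayama's lemma it defines a closed immersion $\mathcal X\to\mathbf P^{N-1}_A$.

By Serre's theorem, for large $q$ we have $(s'_i-s_i)^q=G_i(t^{(i)})$, where $G_i$ is a form of degree $q$ with coefficients in $A$. We finish as in 2.1, with $\Phi_i=G_i^{1/q}$. ∎

### *d) Application to the arithmetical rank*

**Definition 2.6.** Let $(X,L)$ be a polarized variety of dimension $d$. A *presentation of type $(n,r)$* is a graded $k$-isomorphism
$$B(X,L)^\infty\simeq k[Z_1,\dots,Z_n]^\infty\big/\sqrt{(F_1,\dots,F_r)},$$
where the $Z_i$ have arbitrary positive integer degrees and the $F_l$ are homogeneous. The *deficiency* $\delta(X,L)$ is the least value of $r-n+d+1$ over all presentations. It is non-negative by Krull's theorem.

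**Theorem 2.7.** *Let $(X,L)$ be a polarized variety of dimension $d$. There is an integer $N_0$ such that, for every $N\ge N_0$, every power $q$ of $p$ and every injective morphism $f:X\to\mathbf P^N$ with $f^*\mathcal O(1)\simeq L^q$, the arithmetical rank of $f(X)$ is $N-d+\delta(X,L)$.*

*If the deficiency is attained by a presentation of type $(n,r)$, one may take $N_0=n+2d+1$.*

**Proof.** The $q$-th roots of the coordinates of $f$ form a separating family $s$ with $\mathrm{Fr}_q(Z(s))=f(X)$. So it suffices to compute $\rho=\operatorname{ara}Z(s)$.

By 1.3, a system of $\rho$ equations for $Z(s)$ gives a presentation of type $(N+1,\rho)$. Hence $\rho\ge N-d+\delta(X,L)$.

For the opposite inequality, take a presentation of type $(n,r)$ which attains the deficiency, and suppose $N\ge n+2d+1$. Then $N\geq 2d+2$. By 2.1 it is enough to find one separating family with $N+1$ elements whose image is defined by $N+1-n+r$ equations.

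Let $w_i$ be the degree of $Z_i$, and let $z_i$ be its image in $B^\infty=B(X,L)^\infty$. Applying 1.6 to $L^q$ and taking $q$-th roots, we obtain a separating family $t=(t_0,\dots,t_{2d+1})$. Both $z$ and $t$ generate $B^\infty$ as a perfect $k$-algebra, so we can write
$$t_j=G_j(z),\qquad z_i=\Phi_i(t),$$
with $G_j$ homogeneous of degree $1$ and $\Phi_i$ homogeneous of degree $w_i$.

Name the coordinates of $\mathbf P^N$
$$T_0,\dots,T_{2d+1},\quad Y_1,\dots,Y_n,\quad W_1,\dots,W_e,\qquad e=N-n-2d-1.$$
Put $Z_i^*=Y_i^{w_i}+\Phi_i(T)$, which is homogeneous of degree $w_i$. Consider the homogeneous equations
$$F_l(Z^*)=0,\qquad T_j=G_j(Z^*),\qquad W_h=0. \tag{$*$}$$
There are $r+(2d+2)+e=N+1-n+r$ of them.

At a solution of $(*)$, the first equations give a point $\xi$ of $\operatorname{Spec}B(X,L)$ with $Z^*=z(\xi)$. The second equations give $T=t(\xi)$. It follows that
$$\Phi_i(T)=z_i(\xi)=Z_i^*,$$
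so all the $Y_i$ vanish. Conversely, every point $(t(\xi),0,0)$ satisfies $(*)$. Thus $(*)$ defines the image of the separating family $(t,0,\dots,0)$. ∎

**Corollary 2.8.** *Let $X\subset\mathbf P^m$ be a set-theoretic complete intersection of dimension $d\ge2$. Let $f:X\to\mathbf P^N$ be an injective morphism with $f^*\mathcal O(1)\simeq\mathcal O_X(n)$ and $N\ge\max(m,2d+2)$. Then $f(X)$ is a set-theoretic complete intersection if and only if $n$ is a power of $p$.*

**Proof.** Put $L=\mathcal O_X(1)$. Suppose first that $n=q$. The $q$-th roots of the coordinates of $f$ form a separating family. So do the coordinates of $X\subset\mathbf P^m$ followed by $N-m$ zeros, and the image of this second family is a set-theoretic complete intersection. We conclude by 2.1.

For the converse we use Grothendieck's purity theorem ([SGA2], X 3.4) in the following form. The punctured spectrum of a complete local complete intersection of dimension at least $3$, with algebraically closed residue field, is connected and has no non-trivial finite étale covering.

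Let $U_a$ be the punctured spectrum of the completion of $B(X,L^a)$ at its irrelevant ideal. Write $n=qn'$ with $n'$ prime to $p$, and suppose that $f(X)$ is a set-theoretic complete intersection.

By 1.3, the ring $B(X,L^n)$ is a finite purely inseparable extension of $B_{f(X)}$. Such extensions do not change the étale coverings, and neither do nilpotent thickenings. Hence $U_n$ is connected and simply connected. For the same reason $U_1$ is connected, and so is $U_q$, which is homeomorphic to it.

Away from the vertices, the morphism $\operatorname{Spec}B(X,L^q)\to\operatorname{Spec}B(X,L^n)$ is the $n'$-th power map from $L^{-q}$ to $L^{-n}$, with the zero sections removed. Thus $U_q\to U_n$ is a connected étale covering of degree $n'$. It follows that $n'=1$. ∎

**Remark 2.9.** If $X$ is a projective space, or a smooth complete intersection of dimension at least $3$, then $\operatorname{Pic}X$ is generated by $\mathcal O_X(1)$. In the stated range, Corollary 2.8 then decides the question for every embedding of $X$.

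## 3. Examples

### *a) Equivalent embeddings*

**Example 3.1.** Let $A=k[a]_{(a)}$, and consider the family of smooth quartics in $\mathbf P^4_A$ parametrized by
$$(s^4,\ s^3t,\ a\,s^2t^2,\ st^3,\ t^4).$$
The generic curve is arithmetically Cohen–Macaulay. The special curve is a rational quartic in $\mathbf P^3$, with a Rao module of length $1$. Put
$$G=X_0X_4\quad\text{if }p=2,\qquad G=X_1^2X_4(X_0X_4)^{(p-3)/2}\quad\text{if }p>2.$$
On the family we have $G=(s^2t^2)^p$. The elementary homeomorphism $X_2\mapsto X_2-aG^{1/p}$ therefore transforms it into a constant family, although its cohomology is not constant.

**Example 3.2.** Let $X$ be a del Pezzo surface of degree $1$, and let $L=\omega_X^{-1}$. The ring $B(X,L)$ has generators of degrees $1,1,2,3$ and one relation, so $\delta(X,L)=0$. By 2.7, every embedding of $X$ in $\mathbf P^N$, $N\ge9$, by sections of $L^q$ is a set-theoretic complete intersection. Since $h^0(L^q)=1+q(q+1)/2$, this includes the complete linear systems for all $q\ge4$.

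### *b) The critical dimension and space curves*

Let $N=2d+1$, and let $\Lambda_1,\dots,\Lambda_4$ be pairwise disjoint $d$-planes. Choose a system $a_i$ of $d+1$ linear equations for $\Lambda_i$. Put $[ij]=\det(a_i,a_j)$ and
$$\rho(\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_4)=\frac{[13]\,[24]}{[14]\,[23]}\in k^*.$$
This number does not depend on the choice of equations.

**Proposition 3.3.** *If a homeomorphism carries each $\Lambda_i$ to a $d$-plane $\Lambda'_i$, then the two quadruples have the same invariant $\rho$.*

**Proof.** Let $\theta$ be an automorphism of $R^\infty$ which takes the radical ideal of each $\Lambda_i$ to that of $\Lambda'_i$. Write $\theta(X_l)=F_l^{1/q}$. Then $f_i=\theta(a_i)^q$ is a system of $d+1$ forms of degree $q$ with zero set $\Lambda'_i$. These forms are linear combinations of the $F_l$, and the coefficients are the $q$-th powers of those of $a_i$.

Put $m=q^{d+1}$. A linear transformation of $N+1$ forms of degree $q$ multiplies their resultant by the $q^N$-th power of its determinant. Hence
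$$\operatorname{Res}(f_i,f_j)=[ij]^{m^2}\operatorname{Res}(F_0,\dots,F_N), \tag{1}$$
and the last factor is non-zero by 1.5.

Now choose linear equations $a'_i$ for $\Lambda'_i$. Let $g$ be a variable system of $d+1$ forms of degree $q$. The polynomials $\operatorname{Res}(f_i,g)$ and $\operatorname{Res}(a'_i,g)$ have the same zeros. The second is irreducible, because it is the resultant of the restriction of $g$ to $\Lambda'_i$, up to a constant. Comparing degrees gives
$$\operatorname{Res}(f_i,g)=c_i\operatorname{Res}(a'_i,g)^m,\qquad c_i\in k^*.$$
In the same way, for a variable system $a$ of $d+1$ linear forms,
$$\operatorname{Res}(a,f_j)=e_j\det(a,a'_j)^m,\qquad e_j\in k^*.$$
Therefore
$$\operatorname{Res}(f_i,f_j)=c_i\,e_j^m\det(a'_i,a'_j)^{m^2}. \tag{2}$$

Compare (1) and (2) for $i\in\{1,2\}$ and $j\in\{3,4\}$. All the constants cancel in the ratio which defines $\rho$. The two invariants thus have the same $m^2$-th power. Since $m$ is a power of $p$, they are equal. ∎

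**Theorem 3.4.** *For every $d\geq1$, Theorem 2.2 fails when $N=2d+1$. Moreover, there are infinitely many pairwise inequivalent connected nodal curves of degree $7$ and genus $0$ in $\mathbf P^3$ which all become equivalent in $\mathbf P^4$.*

**Proof.** Divide the coordinates into two groups $X',X''$ of $d+1$ each. For distinct $\lambda_1,\dots,\lambda_4\in k$, let $\Lambda_i$ be the $d$-plane $X''=\lambda_iX'$. Then
$$\rho=\left(\frac{(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)}{(\lambda_1-\lambda_4)(\lambda_2-\lambda_3)}\right)^{d+1},$$
which takes infinitely many values. The unions $\bigcup\Lambda_i$ are all isomorphic as polarized varieties. An equivalence between two of them matches their irreducible components, so by 3.3 each equivalence class accounts for only finitely many values of $\rho$. There are therefore infinitely many classes.

Now let $d=1$. For $j=2,3,4$, add a general line $M_j$ joining $\Lambda_1$ to $\Lambda_j$. It meets neither the other $\Lambda_i$ nor the other $M_i$. The seven lines form a nodal tree, of degree $7$ and arithmetic genus $0$.

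No component carries more than three nodes, and an invertible sheaf on such a tree is determined by its degrees on the components. So all these curves are isomorphic as polarized varieties, and by 2.2 they are equivalent in $\mathbf P^4$. Each has only finitely many ordered quadruples of disjoint components. By 3.3 they fall into infinitely many classes in $\mathbf P^3$. ∎
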